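# A Schwarz lemma for generalized Langevin equations and optimal long-time Markovian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the law of a nonlinear generalized Langevin equation (GLE) depends on its memory kernel over arbitrarily long times. Suppose that the Laplace transforms of two kernels differ by at most $\delta$ times the sum of their real parts. Then all normalized multi-time correlations of the two stationary solutions differ by at most $2\delta$. The constant is the same for every potential, dimension, mass, temperature, number of observation times and time horizon, and no ergodicity is assumed. Power spectra, mean square displacements and mean exit times agree up to a relative error $O(\delta)$. For scalar kernels we prove a matching lower bound on the worst-case error. The proof continues the correlations holomorphically to complex kernels. As an application, for power-law memory with a viscous term, the least number of auxiliary variables giving accuracy $\varepsilon$ up to time $T$ for all systems is $\pi^{-2}\log T\log\frac1\varepsilon+O(\log T+\log^2\frac1\varepsilon)$. We also obtain a logarithmic upper bound for the over-damped fractional Langevin equation.

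**Keywords:** Generalized Langevin equation; stochastic Volterra equation; Markovian embedding; uniform-in-time approximation.

## 1 Introduction

Stochastic dynamics with memory are usually simulated and analyzed by replacing the memory with finitely many auxiliary variables. This procedure, called *Markovian embedding*, is mostly used to study long-time phenomena such as barrier crossing and anomalous transport [10, 11, 14]. We ask when it is valid on such time scales, and how many variables it needs. We consider the *generalized Langevin equation* (GLE) [21]

$$dX_t=v_t\,dt,\qquad m\,dv_t=-\nabla V(X_t)\,dt-\sigma(X_t)\,\gamma[\sigma(X)^\top v](t)\,dt+\sigma(X_t)\,dF_t. \tag{1.1}$$

Here $V:\mathbb R^n\to\mathbb R$ is a potential, $\sigma:\mathbb R^n\to\mathbb R^{n\times d}$ couples the system to a heat bath, and

$$\gamma[u](t)=\eta u(t)+\int_0^tk(t-s)u(s)\,ds$$

is the friction. The covariance of the Gaussian process $F$ is tied to $\gamma$ by the fluctuation–dissipation relation. For $m=0$, $\sigma=I$, $\eta=0$ and $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $\alpha\in(0,1)$, we obtain the stochastic Volterra equation (SVE) of Li, Liu and Lu [16],

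$$X_t=X_0-\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\nabla V(X_s)\,ds+\Xi_t, \tag{1.2}$$

where $\Xi$ is a multiple of a fractional Brownian motion with Hurst parameter $\alpha/2$.

Markovian approximations of SVEs are well understood on a fixed time interval [1, 2, 3, 7], with constants that come from Gronwall's inequality. Lang and Lu [15] obtain long-time error bounds for GLEs with strongly convex potentials. Hamaguchi [12] proves a spectral gap for Markovian lifts of uniformly elliptic SVEs with exponentially decaying kernels. He deduces that their stationary laws are approximated on each finite window by those of finite-dimensional SDEs, with order $1/2$ in the discretization error. The justification of Markovian embedding is a stated aim of [12], and (1.2) is singled out there as lying beyond its ergodic results. In these approaches, long-time accuracy is derived from fast relaxation. The constants therefore degenerate in the presence of high barriers or subdiffusion, which is where embeddings are most used. The kernel-perturbation bounds of [17] for open quantum systems also grow with time.

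Our main result (Theorem 3.1) shows that relaxation is not needed. Let $\hat\gamma(\lambda)=\eta+\int_0^\infty e^{-\lambda t}k(t)\,dt$, and let $Z^1,Z^2$ be the stationary solutions $Z=(X,v)$ for two kernels $\gamma_1,\gamma_2$, taken scalar for the moment. For any times $t_0<\dots<t_\ell$ and any measurable functions with $|f_j|\le1$, we prove

$$\Big|\mathbb E\prod_jf_j(Z^1_{t_j})-\mathbb E\prod_jf_j(Z^2_{t_j})\Big|\le2\sup_{\operatorname{Re}\lambda>0}\frac{|\hat\gamma_1(\lambda)-\hat\gamma_2(\lambda)|}{\operatorname{Re}(\hat\gamma_1(\lambda)+\hat\gamma_2(\lambda))}. \tag{1.3}$$

The right-hand side involves only the kernels, which need not be completely monotone or integrable. For instance, (1.3) controls the entire distribution of the escape time from a potential well, however deep the well is. A companion inequality gives relative errors for power spectra and mean exit times. Theorem 3.6 shows that the right-hand side of (1.3), truncated at one, equals the worst-case error up to a universal factor. We know of no earlier time-uniform kernel estimate that is independent of the relaxation of the system.

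The proof treats the kernel as a complex variable. A complex kernel does not define a stochastic process. If its real part is positive, however, it defines a unitary evolution on a Fock space whose norm is the energy given to the bath. This norm is not holomorphic in the kernel, but causality forces the correlations to be holomorphic. They are thus bounded holomorphic functions, and (1.3) is the Schwarz lemma. Several ingredients are classical. Bounds by analytic continuation are used in the theory of composites [4, 9], the energy norm is a storage function in the sense of Willems [20], and the fact that a Gaussian bath acts only through its kernel goes back to Feynman and Vernon [8].

In Section 5 we count auxiliary variables. For power-law memory with a viscous term, Theorem 5.1 identifies the optimal number, including its leading constant. The geometrically spaced exponentials of [5, 11] attain it. The lower bound adapts an inequality of Newman [18]. Theorem 5.3 treats (1.2) by combining our estimate with a generalized coupling in the spirit of [6, 12].

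Our results have two limitations, both necessary for a universal constant. First, we require the fluctuation–dissipation relation, so we do not cover all the SVEs of [12]. Indeed, multiplying only the noise by $1+\varepsilon$ changes the equilibrium of $n\gg\varepsilon^{-2}$ independent oscillators by an amount of order one. Second, we control products of observables and their limits, and not the total variation distance on path space. That distance tends to one for many independent copies of any two distinct processes.

Section 2 fixes the framework. The main results are stated in Section 3 and proved in Section 4. Section 5 concerns finite-dimensional approximation, and the Appendix contains two finite-time convergence lemmas.

## 2 Preliminaries

We write $\langle\cdot,\cdot\rangle$ for Hermitian inner products, $\langle\cdot,\cdot\rangle_T$ for that of $L^2(0,T;\mathbb C^d)$, and $\mathbb C_+=\{\operatorname{Re}\lambda>0\}$. A hat denotes the Laplace transform. Constants $c,C>0$ may change from line to line.

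### 2.1 Friction kernels

**Definition 2.1.** A *kernel* is a pair $\gamma=(\eta,k)$, where $\eta\in\mathbb C^{d\times d}$ and $k:(0,\infty)\to\mathbb C^{d\times d}$ satisfies $\int_0^\infty e^{-at}|k(t)|\,dt<\infty$ for all $a>0$. We identify it with the operator $\gamma u=\eta u+k*u$. It is a *friction kernel* if it is real and $\operatorname{Re}\langle\gamma u,u\rangle_T\ge0$ for all $T$ and $u$. It is *scalar* if $\eta$ and $k(t)$ are multiples of the identity.

For friction kernels $\gamma_1,\gamma_2$, let $\delta_T(\gamma_1,\gamma_2)\in[0,\infty]$ be the infimum of all $\delta>0$ such that

$$|\langle(\gamma_1-\gamma_2)u,u\rangle_T|\le\delta\operatorname{Re}\langle(\gamma_1+\gamma_2)u,u\rangle_T\qquad\text{for all }u\in L^2(0,T;\mathbb C^d). \tag{2.1}$$

Set $\delta_\infty=\sup_T\delta_T$.

**Lemma 2.2.** *Let $\Delta,\gamma$ be kernels and $\delta>0$. The inequality $|\langle\Delta u,u\rangle_T|\le\delta\operatorname{Re}\langle\gamma u,u\rangle_T$ holds for all $T,u$ if and only if $|\langle\hat\Delta(\lambda)\xi,\xi\rangle|\le\delta\operatorname{Re}\langle\hat\gamma(\lambda)\xi,\xi\rangle$ for all $\lambda\in\mathbb C_+$ and $\xi\in\mathbb C^d$.*

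*Proof.* Consider $g=\delta\gamma+z\Delta$ with $|z|=1$. It suffices to show that $\operatorname{Re}\langle gu,u\rangle_T\ge0$ for all $T,u$ if and only if $\operatorname{Re}\langle\hat g\xi,\xi\rangle\ge0$ on $\mathbb C_+$. For the "if" part, multiply the convolution part of $g$ by $e^{-at}$, apply Parseval's identity, and let $a\downarrow0$. For the converse, take $u(t)=e^{\lambda(t-T)}\xi$ and let $T\to\infty$. ∎

In particular, for scalar kernels $\delta_\infty$ is the supremum in (1.3).

### 2.2 The generalized Langevin equation

Given a friction kernel $\gamma$, let $F$ be the centered Gaussian process in $\mathbb R^d$ with $F_0=0$ and

$$\mathbb E\Big|\int_0^Tu\cdot dF\Big|^2=2\operatorname{Re}\langle\gamma u,u\rangle_T \tag{2.2}$$

for step functions $u$. This is the fluctuation–dissipation relation. Since $\mathbb E|F_t-F_s|^2\le C_T|t-s|$ on $[0,T]$, we may take $F$ continuous. The temperature is normalized to one. Another temperature amounts to dividing $m,V,\gamma$ by it, which leaves $\delta_T$ unchanged.

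**Assumption 1.** The maps $V$ and $\sigma$ are $C^2$, and $\sigma,D\sigma$ are bounded. Either $e^{-V}$ is integrable and $Q=\mathbb R^n$, or $V,\sigma$ are $\mathbb Z^n$-periodic and $Q=\mathbb R^n/\mathbb Z^n$. Moreover, one of the following holds.

- **(I)** $m>0$. The state is $Z=(X,v)\in Q\times\mathbb R^n$, and $\mu$ is the probability measure proportional to $e^{-V(x)-m|v|^2/2}\,dx\,dv$.
- **(O)** $m=0$, $d=n$, $\sigma=I$, and $\nabla^2V$ is bounded. The state is $Z=X\in Q$, and $\mu\propto e^{-V}dx$. Equation (1.1) means
$$\gamma[X-X_0](t)=-\int_0^t\nabla V(X_s)\,ds+F_t.$$
For each kernel considered, this equation has a continuous solution, and there are $c>0$ and $\beta\in(0,1]$ with $\operatorname{Re}\langle\hat\gamma(\lambda)\xi,\xi\rangle\ge c|\lambda|^{\beta-1}|\xi|^2$ for $\operatorname{Re}\lambda\ge1$.

Throughout, $Z_0$ has law $\mu$ and is independent of $F$. In case (I), $X$ is $C^1$, and $\int\sigma(X)\,dF$ is defined by integration by parts. The kernel conditions in (O) hold for (1.2); see [16] for existence. They also hold when $\gamma$ is a friction kernel plus a positive multiple of the identity, since the equation is then a Volterra equation of the second kind.

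### 2.3 Second quantization

We recall some facts from [13, Chapter 4]. Let $E$ be a finite-dimensional complex Hilbert space. The Fock space $\mathcal F(E)$ is the completion of the symmetric algebra $\operatorname{Sym}(E)$. Different degrees are orthogonal, and $\langle e_1\cdots e_r,e_1'\cdots e_r'\rangle$ is the permanent of the matrix $(\langle e_i,e_j'\rangle)$. We have $\mathcal F(E\oplus E')=\mathcal F(E)\otimes\mathcal F(E')$.

A linear map $R$ on $E$ induces an algebra homomorphism $\mathsf S(R)$ of $\operatorname{Sym}(E)$. Its definition does not involve the inner product. If $R$ is unitary, then $\mathsf S(R)$ extends to a unitary operator on $\mathcal F(E)$.

If $E$ is the complexification of a Euclidean space, the Wiener–Itô–Segal isomorphism identifies $\mathcal F(E)$ with $L^2$ of the standard Gaussian measure. It sends $1$ to the constant function $1$, and $\mathsf S(R)\varphi=\varphi\circ R^{-1}$ for real orthogonal $R$.

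## 3 Main results

Let $Z^1,Z^2$ solve (1.1) with friction kernels $\gamma_1,\gamma_2$ and the same $m,V,\sigma$. Fix times $0\le t_0<\dots<t_\ell\le T$ with $\ell\ge1$. Fix also complex functions $\varphi_0,\dots,\varphi_\ell\in L^2(\mu)$ and measurable $f_1,\dots,f_\ell$ with $|f_j|\le1$. For $\iota=1,2$ and $i<l$, put

$$c^\iota_{il}=\mathbb E\Big[\varphi_i(Z^\iota_{t_i})\prod_{i<j\le l}f_j(Z^\iota_{t_j})\;\overline{\varphi_l(Z^\iota_{t_l})}\Big],\qquad q^\iota=\sum_j\|\varphi_j\|^2+2\operatorname{Re}\sum_{i<l}c^\iota_{il},$$

where $\|\cdot\|$ is the norm of $L^2(\mu)$.

**Theorem 3.1.** *Under Assumption 1, the solutions are global and stationary with marginal law $\mu$. With $\delta=\delta_T(\gamma_1,\gamma_2)$, the following assertions hold.*

*(i) (Schwarz inequality)*
$$|c^1_{0\ell}-c^2_{0\ell}|\le2\delta\,\|\varphi_0\|\,\|\varphi_\ell\|.$$

*(ii) (Harnack inequality) If $\delta<1$, then*
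$$0\le q^1\le H(\delta)\,q^2,\qquad H(\delta):=\Big(\frac{1+\delta}{1-\delta}\Big)^2.$$

The proof is given in Section 4.1.

**Remark 3.2.** Taking for $\varphi_0$ a probability density covers non-stationary initial laws with a density in $L^2(\mu)$. If all $f_j=1$, then $q^\iota=\mathbb E|\sum_j\varphi_j(Z^\iota_{t_j})|^2$, so (ii) compares the second moments of additive functionals. In case (I), $\sigma$ may be degenerate.

**Corollary 3.3.** *Let Assumption 1 hold, let $\delta=\delta_\infty(\gamma_1,\gamma_2)<1$, and put $H=H(\delta)$.*

*(i) Let $D$ be a closed subset of the state space with $\mu(D)>0$, and let $\tau^\iota=\inf\{t\ge0:Z^\iota_t\notin D\}$. Then*
$$\sup_{t>0}\big|\mathbb P(\tau^1\ge t\mid Z^1_0\in D)-\mathbb P(\tau^2\ge t\mid Z^2_0\in D)\big|\le2\delta,\qquad\mathbb E\tau^1\le H\,\mathbb E\tau^2.$$

*(ii) For bounded continuous real $g$ and any $T$, the characteristic functions of $\int_0^Tg(t,Z^1_t)\,dt$ and $\int_0^Tg(t,Z^2_t)\,dt$ differ by at most $2\delta$.*

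*(iii) For $\varphi\in L^2(\mu)$, the spectral measures $\Sigma^\iota$ of the processes $\varphi(Z^\iota)$ satisfy $\Sigma^1\le H\Sigma^2$.*

*(iv) In case (I), $\mathbb E|\xi\cdot\int_0^tv^1_s\,ds|^2\le H\,\mathbb E|\xi\cdot\int_0^tv^2_s\,ds|^2$ for all $t$ and $\xi\in\mathbb R^n$.*

*The indices $1$ and $2$ may be interchanged.*

*Proof.* For the first bound in (i), take $\varphi_0=\varphi_\ell=f_j=\mathbf 1_D$ on dyadic partitions of $[0,t]$. Since $D$ is closed and the paths are continuous, $c^\iota_{0\ell}\to\mathbb P(\tau^\iota\ge t)$.

For the second bound, take $f_j=\mathbf 1_D$ and $\varphi_j=h\mathbf 1_D$ on the dyadic partition of $[0,T]$ with mesh $h$. By stationarity, $q^\iota\to2\int_0^T(T-t)\mathbb P(\tau^\iota\ge t)\,dt$. Divide by $2T$ and let $T\to\infty$.

Assertions (ii) and (iv) follow from parts (i) and (ii) of the theorem, respectively, by taking Riemann sums. Finally, the choice $f_j=1$, $\varphi_j=a_j\varphi$ gives $\int|P|^2d\Sigma^1\le H\int|P|^2d\Sigma^2$ for all trigonometric polynomials $P$. These are dense in $L^2(\Sigma^1+\Sigma^2)$, which proves (iii). ∎

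**Example 3.4.** (i) Suppose that $\gamma_\iota=(\eta I,k_\iota)$ with $\eta>0$, and that each $(0,k_\iota)$ is a friction kernel. By Young's inequality, the constant in Theorem 3.1 (i) satisfies
$$2\delta_T\le\eta^{-1}\int_0^T|k_1(t)-k_2(t)|_{\rm op}\,dt.$$

(ii) Discretizations of the kind used in [12, Section 5] move each relaxation rate $\theta>0$ to a node $a(\theta)>0$. Let $k_1=\int e^{-\theta t}\nu(d\theta)$ and $k_2=\int e^{-a(\theta)t}\nu(d\theta)$, with $\nu\ge0$ and a common $\eta\ge0$. Since $\operatorname{Re}(\lambda+\theta)^{-1}\ge\theta|\lambda+\theta|^{-2}$, the arithmetic–geometric mean inequality gives
$$2\delta_\infty\le\sup_\theta\frac{|\theta-a(\theta)|}{\sqrt{\theta\,a(\theta)}}.$$
The error is thus of first order in the relative mesh, uniformly in time.

The Harnack inequality is also useful for kernels that are far apart. It transfers bounds from the classical Langevin equation to equations with memory.

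**Corollary 3.5.** *Let Assumption 1 hold with $\gamma_1=(\eta I,k)$ and $\gamma_2=(\eta I,0)$. Suppose that $\eta>0$, that $(0,k)$ is a friction kernel, and that $|\hat k|_{\rm op}\le M\eta$ on $\mathbb C_+$. Then all comparisons involving $H$ in Corollary 3.3 hold with $H=9(1+M)^4$.*

*Proof.* Pass from $\gamma_1$ to $\gamma_1+M\eta I$, then to $(1+M)\eta I$, and then to $\gamma_2$. For these three steps, $\delta_\infty$ is at most $M/(2+M)$, $1/2$ and $M/(2+M)$. The corresponding constants are $(1+M)^2$, $9$ and $(1+M)^2$. ∎

We next show that $\delta_\infty$ is the correct measure of distance. For scalar friction kernels, define the *worst-case error* $\mathcal E_T(\gamma_1,\gamma_2)$ as the supremum of $|c^1_{0\ell}-c^2_{0\ell}|$. The supremum runs over all $n,d,m,V,\sigma$ in case (I), all times in $[0,T]$, and all observables with $\|\varphi_0\|,\|\varphi_\ell\|\le1$ and $|f_j|\le1$. Put $\mathcal E_\infty=\sup_T\mathcal E_T$.

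**Theorem 3.6.** *For distinct scalar friction kernels, any $T>0$ and any $\lambda\in\mathbb C_+$,*
$$\frac{|\hat\gamma_1(\lambda)-\hat\gamma_2(\lambda)|}{2\,|\overline{\hat\gamma_1(\lambda)}+\hat\gamma_2(\lambda)|}\le\mathcal E_T+2e^{-T\operatorname{Re}\lambda}. \tag{3.1}$$
*Consequently,*
$$\tfrac13\min(\delta_\infty,1)\le\mathcal E_\infty\le2\min(\delta_\infty,1).$$

The proof is given in Section 4.2. Thus a sequence of scalar embeddings is valid uniformly in time and in the system if and only if $\delta_\infty\to0$.

## 4 Proofs of the main results

### 4.1 Proof of Theorem 3.1: Holomorphic dependence on the kernel

We first work in case (I) with $\nabla^2V$ bounded, and we discretize time. Fix $J\in\mathbb N$ and $h=T/J$. Let $\mathcal G$ be the set of complex block lower triangular matrices $G=(G_{ji})_{1\le i\le j\le J}$, acting on $(\mathbb C^d)^J$, such that $G+G^*$ is positive definite. It is open in the space of block lower triangular matrices. For $G\in\mathcal G$, let $M_G$ be $(\mathbb C^d)^J$ with the norm
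$$\|u\|_G^2=\langle(G+G^*)u,u\rangle.$$

Let $x\in Q$ and $B=\sigma(x)^\top/\sqrt m$. Write $e_jw$ for the vector with $w\in\mathbb C^d$ in the $j$-th slot and zeros elsewhere. Define a linear map on $\mathbb C^n\oplus M_G$ by $R_j(G,x)(p,u)=(p',u+e_jw)$, where

$$w=\tfrac12B(p+p'),\qquad p'-p=-B^\top\big\{((G+G^*)u)_j+G_{jj}w\big\}. \tag{4.1}$$

The matrix $I+\frac12B^\top G_{jj}B$ has Hermitian part at least $I$. Hence (4.1) has a unique solution. Moreover,

$$|p'|^2-|p|^2=\operatorname{Re}\langle p'-p,p'+p\rangle=-2\operatorname{Re}\langle((G+G^*)u)_j+G_{jj}w,w\rangle=\|u\|_G^2-\|u+e_jw\|_G^2.$$

So $R_j(G,x)$ is unitary.

Under $\mu$, the variable $p=\sqrt m\,v$ is standard Gaussian and independent of $x$. Thus $L^2(\mu)=L^2(Q;\mathcal F(\mathbb C^n))$, where $Q$ carries the marginal of $\mu$. Set
$$\mathcal K_G=L^2(\mu)\otimes\mathcal F(M_G)=L^2\big(Q;\mathcal F(\mathbb C^n\oplus M_G)\big).$$
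Let $\mathsf S_j$ be the unitary operator on $\mathcal K_G$ that acts as $\mathsf S(R_j(G,x))$ at each $x$. Operators on $L^2(\mu)$ act on the first tensor factor. The next lemma is the heart of the proof.

**Lemma 4.1.** *Let $0\le i<l\le J$, let $A_i,\dots,A_l$ be contractions on $L^2(\mu)$, and let $\varphi,\psi\in L^2(\mu)$. Then*
$$\Lambda(G)=\big\langle A_l\mathsf S_lA_{l-1}\cdots A_{i+1}\mathsf S_{i+1}A_i(\varphi\otimes1),\psi\otimes1\big\rangle_{\mathcal K_G}$$
*is holomorphic on $\mathcal G$ and satisfies $|\Lambda|\le\|\varphi\|\|\psi\|$. It depends on $G$ only through the submatrix indexed by $\{i+1,\dots,l\}$, in a way that is invariant under translation of the indices.*

*Proof.* The bound follows from unitarity. Let $P_r$ be the orthogonal projection of $L^2(\mu)$ onto the functions of degree at most $r$ in $p$. Define $\Lambda_r$ by replacing each $A_j$ with $P_rA_j$. Then $|\Lambda_r|\le\|\varphi\|\|\psi\|$, and $\Lambda_r\to\Lambda$ pointwise because $P_r\to I$ strongly. By Montel's theorem, it suffices to prove the assertions for $\Lambda_r$.

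Let $M^j$ be the space of vectors supported in the slots $i+1,\dots,j$, with $M^i=\{0\}$. Since $G^*$ is block upper triangular,

$$((G+G^*)u)_j=(Gu)_j\qquad\text{for }u\in M^{j-1}. \tag{4.2}$$

Hence the restriction of $R_j(G,x)$ to $\mathbb C^n\oplus M^{j-1}$ does not involve $G^*$. This restriction takes values in $\mathbb C^n\oplus M^j$. It is holomorphic in the indicated submatrix of $G$, and it is locally bounded in $G$, uniformly in $x$.

By induction, the vector to which $\mathsf S_j$ is applied in $\Lambda_r$ is an element of $\operatorname{Sym}(\mathbb C^n\oplus M^{j-1})$ of degree at most $rJ$, with coefficients in $L^2(Q)$. Expand it in the monomials of the standard basis, which do not depend on $G$. By (4.2), $\mathsf S_j$ acts on the coefficients by a finite matrix of bounded multiplication operators, holomorphic in $G$. The operator $P_rA_j$ acts separately on the coefficient of each monomial of $\operatorname{Sym}(M^j)$, and does not depend on $G$.

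Finally, pairing with $\psi\otimes1$ selects the component of degree zero in $M^l$ and pairs it with $\psi$ in $L^2(\mu)$. This step does not depend on $\|\cdot\|_G$ either. The assertions follow. ∎

We now identify $\Lambda$ for real $G\in\mathcal G$. Let $\zeta\sim N(0,G+G^\top)$ be independent of $Z^h_0\sim\mu$. To obtain $Z^h_j$ from $Z^h_{j-1}$, first run the Hamiltonian flow $\Phi_h$ of $V(x)+m|v|^2/2$ for time $h$, reaching $(x,v^-)$. Then replace $v^-$ by $v^+$, where

$$m(v^+-v^-)=\sigma(x)\Big\{\zeta_j-\sum_{i\le j}G_{ji}w_i\Big\},\qquad w_j=\tfrac12\sigma(x)^\top(v^-+v^+). \tag{4.3}$$

Let $U\varphi=\varphi\circ\Phi_h^{-1}$, which is unitary on $L^2(\mu)$. For functions $|f_j|\le1$, define the contractions $L_j=f_j\mathsf S_jU$.

**Lemma 4.2.** *For real $G\in\mathcal G$ and $i<l$,*
$$\mathbb E\Big[\varphi(Z^h_i)\prod_{i<j\le l}f_j(Z^h_j)\,\overline{\psi(Z^h_l)}\Big]=\langle L_l\cdots L_{i+1}(\varphi\otimes1),\psi\otimes1\rangle_{\mathcal K_G}. \tag{4.4}$$
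*Each $Z^h_j$ has law $\mu$. If $G$ is block Toeplitz, then $(Z^h_j)$ is stationary.*

*Proof.* The vector $u^0=-(G+G^\top)^{-1}\zeta$ is standard Gaussian for the norm $\|\cdot\|_G$. Put $u^j=u^0+\sum_{i\le j}e_iw_i$. Then
$$((G+G^\top)u^{j-1})_j=-\zeta_j+\sum_{i<j}G_{ji}w_i,$$
so (4.3) coincides with (4.1). Hence $(Z^h_j,u^j)$ is obtained from $(Z^h_{j-1},u^{j-1})$ by applying $\Phi_h$ and then the orthogonal map $R_j(G,x)$.

Both maps preserve the product of $\mu$ and the standard Gaussian measure. The operators $U$ and $\mathsf S_j$ are composition with their inverses. This gives (4.4) and the marginal laws. Stationarity follows from the last assertion of Lemma 4.1. ∎

*Proof of Theorem 3.1.* **Step 1: the discrete inequalities.** For a friction kernel $\gamma$, let $G$ be the matrix of the form $\langle(\gamma+hI)u,u'\rangle_T$ on step functions with mesh $h$. It is real and block Toeplitz, and it belongs to $\mathcal G$. By (2.2), we may take for $\zeta_j$ the increments of $F+\sqrt{2h}\,W$, where $W$ is an independent Brownian motion. Let $G_1,G_2$ correspond to $\gamma_1,\gamma_2$.

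We may assume $0<\delta<1$. Indeed, (i) is trivial for $\delta\ge1$, and the kernels agree on $[0,T]$ if $\delta=0$. By (2.1),
$$G(z)=\tfrac12(G_1+G_2)+\tfrac z2(G_1-G_2)\in\mathcal G\qquad\text{for }z\in\mathbb C,\ |z|<1/\delta.$$
Let $\Lambda(z)$ be the right-hand side of (4.4) at $G(z)$. By Lemma 4.1, the function $\frac12(\Lambda(z)-\Lambda(-z))$ is holomorphic on this disc, vanishes at zero, and is bounded by $\|\varphi\|\|\psi\|$. The Schwarz lemma gives
$$|\Lambda(1)-\Lambda(-1)|\le2\delta\|\varphi\|\|\psi\|.$$
By Lemma 4.2, this is (i) for the discrete processes.

For (ii), take $\varphi_0,\dots,\varphi_J\in L^2(\mu)$ and define
$$q(z)=\sum_j\|\varphi_j\|^2+2\operatorname{Re}\sum_{i<l}\langle L_l\cdots L_{i+1}(\varphi_i\otimes1),\varphi_l\otimes1\rangle_{\mathcal K_{G(z)}}.$$
This function is harmonic by Lemma 4.1. Put $\chi_0=\varphi_0\otimes1$ and $\chi_j=L_j\chi_{j-1}+\varphi_j\otimes1$. Since $L_j$ is a contraction,
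$$\|\chi_j\|^2-\|\chi_{j-1}\|^2\le\|\varphi_j\|^2+2\operatorname{Re}\langle L_j\chi_{j-1},\varphi_j\otimes1\rangle.$$
Summation gives $q(z)\ge\|\chi_J\|^2\ge0$. Harnack's inequality on the disc now yields $q(1)\le H(\delta)q(-1)$, which is the discrete form of (ii).

**Step 2: continuous time.** Let the observables be bounded and continuous. Attach them to the grid indices $\lfloor t_j/h\rfloor$, and use $\varphi=0$, $f=1$ at all other indices. By Lemma A.1, the discrete processes converge almost surely and uniformly to $Z^1,Z^2$. Stationarity, the marginal law and both inequalities pass to the limit.

**Step 3: general potentials in case (I).** Only $Q=\mathbb R^n$ needs attention. Let $\chi_r$ be a smooth cutoff with values in $[0,1]$, equal to one on $\{|x|\le r\}$ and supported in $\{|x|\le r+1\}$. Put
$$V_r=\chi_rV+(1-\chi_r)(C_r+|x|^2),\qquad C_r=r+\sup_{|x|\le r+1}|V(x)|.$$
Then $\nabla^2V_r$ is bounded, and the Gibbs measures $\mu_r$ converge to $\mu$ in total variation. By stationarity, the solution for $V_r$ satisfies
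$$\mathbb P\Big(\sup_{t\le T}|X_t|\ge r\Big)\le\mu_r(|x|\ge r/2)+2T\sqrt{n/m}\,/r\longrightarrow0.$$
The equations for $V$ and $V_r$ agree until $|X|$ reaches $r$. Hence the solution for $V$ does not explode, and the laws on $[0,T]$ converge in total variation. The conclusions of Step 2 therefore hold for $V$.

**Step 4: case (O) and measurable observables.** By Lemma A.2, along a sequence $m\downarrow0$ the inertial positions converge almost surely to the over-damped ones, for almost every time. The conclusions pass to the limit at such times. They extend to all times by continuity of the paths.

Finally, all marginals equal $\mu$. So in both cases $c^\iota_{il}$ is continuous under $L^2(\mu)$-convergence of the $\varphi_j$ and bounded convergence in $\mu$-measure of the $f_j$. This removes the continuity and boundedness assumptions of Step 2. ∎

### 4.2 Proof of Theorem 3.6: Testing with harmonic oscillators

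Take $n=d=1$, $\sigma=1$ and $V(x)=\kappa x^2/2$. The vector $y_t=(\sqrt\kappa X_t,\sqrt m\,v_t)^\top$ is standard Gaussian. Let $C_\iota(t)=\mathbb E[y_ty_0^\top]$ for the kernel $\gamma_\iota$. Then $|C_\iota(t)|_{\rm op}\le1$. Testing with linear observables gives $|C_1(t)-C_2(t)|_{\rm op}\le\mathcal E_T$ for $t\le T$.

Put $w=m\lambda+\kappa/\lambda$. The Laplace transforms of the conditional means given $Z_0$ satisfy
$$(w+\hat\gamma_\iota)\hat v=mv_0-\kappa X_0/\lambda,\qquad\hat X=(X_0+\hat v)/\lambda.$$
Therefore
$$\hat C_1-\hat C_2=\Big(\frac1{w+\hat\gamma_1}-\frac1{w+\hat\gamma_2}\Big)\begin{pmatrix}\sqrt\kappa/\lambda\\ \sqrt m\end{pmatrix}\begin{pmatrix}-\sqrt\kappa/\lambda&\sqrt m\end{pmatrix}.$$
The rank-one matrix has norm $m+\kappa/|\lambda|^2=\operatorname{Re}w/\operatorname{Re}\lambda$. Splitting the Laplace integral at $T$, we obtain

$$\frac{\operatorname{Re}w\;|\hat\gamma_1-\hat\gamma_2|}{|w+\hat\gamma_1|\,|w+\hat\gamma_2|}\le\mathcal E_T+2e^{-T\operatorname{Re}\lambda}. \tag{4.5}$$

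As $m,\kappa>0$ vary, $w$ ranges over a dense subset of the cone $\{|\arg w|\le|\arg\lambda|\}$. By symmetry we may assume $\gamma_1\ne0$, so that $\hat\gamma_1$ maps $\mathbb C_+$ into itself. The Schwarz–Pick inequality at the points $\lambda,\bar\lambda$ gives $|\arg\hat\gamma_1(\lambda)|\le|\arg\lambda|$. We may thus let $w\to\overline{\hat\gamma_1(\lambda)}$ in (4.5), which proves (3.1).

We have
$$|\overline{\hat\gamma_1}+\hat\gamma_2|^2\le\big(\operatorname{Re}(\hat\gamma_1+\hat\gamma_2)\big)^2+|\hat\gamma_1-\hat\gamma_2|^2.$$
Letting $T\to\infty$ in (3.1) and taking the supremum over $\lambda$ gives $\mathcal E_\infty\ge\min(\delta_\infty,1)/(2\sqrt2)$. The upper bound follows from Theorem 3.1. ∎

## 5 Finite-dimensional approximation of power-law memory

A scalar friction kernel *has $N$ modes* if $\hat\gamma$ is rational of degree at most $N$. This includes every friction kernel realized by $N$ linear auxiliary variables. The basic examples are the *Prony kernels* $k(t)=\sum_{j=1}^Nc_je^{-\theta_jt}$ with $c_j,\theta_j>0$. For these, (1.1) is the projection of the SDE (see [19])

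$$\begin{aligned}
dX&=v\,dt,\\
m\,dv&=-\nabla V(X)\,dt+\sigma(X)\Big\{\Big(\sum_jY^j-\eta\sigma(X)^\top v\Big)dt+\sqrt{2\eta}\,dW^0\Big\},\\
dY^j&=-\big(\theta_jY^j+c_j\sigma(X)^\top v\big)dt+\sqrt{2c_j\theta_j}\,dW^j,
\end{aligned}$$

with independent initial values $Y^j_0\sim N(0,c_jI)$. If $m=0$, then $v\,dt$ is read as $dX$.

Fix $\alpha\in(0,1)$. Let $\gamma_{\alpha,\eta}$ be the kernel with $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so that $\hat\gamma_{\alpha,\eta}=\eta+\lambda^{\alpha-1}$. A positive $\eta$ can be normalized to one by a change of units. In this section, constants depend only on $\alpha$.

**Theorem 5.1.** *Let $N(T,\varepsilon)$ be the least $N$ for which some kernel $\gamma'$ with $N$ modes satisfies $\mathcal E_T(\gamma_{\alpha,1},\gamma')\le\varepsilon$. For all $T\ge2$ and $\varepsilon\in(0,\frac12]$,*
$$\Big|N(T,\varepsilon)-\frac1{\pi^2}\log T\,\log\frac1\varepsilon\Big|\le C\Big(\log T+\log^2\frac1\varepsilon\Big).$$
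*The upper bound is achieved by a Prony kernel.*

For $\log T\gg\log\frac1\varepsilon\gg1$, each decade of time thus costs $(\log10)^2/\pi^2\approx0.54$ modes per digit of accuracy. We start with the construction.

**Lemma 5.2.** *For $\eta\in(0,1]$, $T\ge2$ and $\varepsilon\in(0,\frac12]$, there is a Prony kernel $\gamma'$ with the same $\eta$ such that $\delta_T(\gamma_{\alpha,\eta},\gamma')\le\varepsilon/2$ and*
$$N\le\frac1{\pi^2}\log\frac C\varepsilon\,\Big(\log T+C\log\frac1{\varepsilon\eta}\Big).$$

*Proof.* For $h\in(0,1]$, put $\theta_j=e^{jh}$, $c_j=\frac{\sin\pi\alpha}\pi h\theta_j^\alpha$ and $k_h(t)=\sum_{j\in\mathbb Z}c_je^{-\theta_jt}$. For $0<\operatorname{Re}s<1$, we have $\int_0^\infty\frac{\theta^{s-1}}{\lambda+\theta}d\theta=\pi\lambda^{s-1}/\sin\pi s$. Poisson summation therefore gives
$$\hat k_h(\lambda)=\lambda^{\alpha-1}\sum_{l\in\mathbb Z}\frac{\lambda^{2\pi il/h}\sin\pi\alpha}{\sin\pi(\alpha+2\pi il/h)}.$$
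On $\mathbb C_+$, the term with index $l\ne0$ has modulus at most $e^{\pi^2|l|/h}/\sinh(2\pi^2|l|/h)$. Hence
$$|\hat k_h-\lambda^{\alpha-1}|\le Ce^{-\pi^2/h}|\lambda|^{\alpha-1}.$$

Let $\gamma'$ retain the terms with $\theta_j\in[\theta_-,\theta_+]$. Denote the discarded slow and fast parts of $k_h$ by $k_-$ and $k_+$. On $[0,T]$, the difference $\gamma'-\gamma_{\alpha,\eta}$ is convolution with
$$\Delta=k_h-k-k_+-k_-\mathbf 1_{[0,T]}.$$
We have $|\hat k_+|\le C\theta_+^{\alpha-1}$ and $k_-(0)\le C\theta_-^\alpha$. In addition,
$$\Big|\int_0^Te^{-(\lambda+\theta)t}dt\Big|\le\min(T,2/|\lambda|)\le2T^\alpha|\lambda|^{\alpha-1}.$$
It follows that
$$|\hat\Delta(\lambda)|\le C\big\{e^{-\pi^2/h}+(\theta_-T)^\alpha\big\}|\lambda|^{\alpha-1}+C\theta_+^{\alpha-1}.$$

On the other hand, $\operatorname{Re}\hat\gamma_{\alpha,\eta}\ge\eta+\sin(\pi\alpha/2)|\lambda|^{\alpha-1}$. Choose the parameters so that
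$$e^{-\pi^2/h}=(\theta_-T)^\alpha=\theta_+^{\alpha-1}/\eta=\varepsilon/C_1.$$
For $C_1$ large, $|\hat\Delta|\le\frac\varepsilon2\operatorname{Re}\hat\gamma_{\alpha,\eta}$ on $\mathbb C_+$. Since $\gamma'$ is a friction kernel, Lemma 2.2 gives $\delta_T\le\varepsilon/2$. The number of retained terms is at most $1+h^{-1}\log(\theta_+/\theta_-)$. ∎

*Proof of Theorem 5.1.* The upper bound follows from Lemma 5.2 and Theorem 3.1. For the lower bound, we may assume that $\varepsilon$ is small and $T>\varepsilon^{-2}$, since otherwise the error term dominates.

Let $\gamma'$ have $N$ modes and satisfy $\mathcal E_T\le\varepsilon$. Put $r=\hat\gamma'-1$ and $a=T^{-1}\log(1/\varepsilon)$. On the line $\operatorname{Re}\lambda=a$, (3.1) gives $|\hat\gamma'-\hat\gamma_{\alpha,1}|\le C\varepsilon|\hat\gamma_{\alpha,1}|$. Hence
$$r(\lambda)=\lambda^{\alpha-1}(1+O(\varepsilon))\qquad\text{for }\operatorname{Re}\lambda=a,\ |\lambda|\le2.$$

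Consider the rational function $g(\omega)=r(a+i\omega)/r(a-i\omega)$, of degree at most $2N$, and the non-real number $\zeta=e^{i\pi(\alpha-1)}$. For $\omega\in[a/\varepsilon,1]$, we have $\arg(a+i\omega)=\pi/2+O(\varepsilon)$. Thus $g(\omega)=\zeta+O(\varepsilon)$ and $g(-\omega)=\bar\zeta+O(\varepsilon)$. The function $s=(g-\zeta)/(g-\bar\zeta)$ is therefore nonconstant, has degree at most $2N$, and satisfies

$$|s(-\omega)/s(\omega)|\ge(c/\varepsilon)^2\qquad\text{for }\omega\in[a/\varepsilon,1]. \tag{5.1}$$

The left-hand side is a product of at most $4N$ factors $|\omega+b|/|\omega-b|$ with $b\in\mathbb C$. As in [18], each factor satisfies
$$\int_{a/\varepsilon}^1\log\Big|\frac{\omega+b}{\omega-b}\Big|\frac{d\omega}\omega\le\int_0^\infty\log\frac{\omega+|b|}{\big|\omega-|b|\big|}\,\frac{d\omega}\omega\le\frac{\pi^2}2.$$
Integrating the logarithm of (5.1) against $d\omega/\omega$ gives
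$$2\log(c/\varepsilon)\log(\varepsilon/a)\le2\pi^2N.$$
Since $\log(\varepsilon/a)\ge\log T-2\log(1/\varepsilon)$, the lower bound follows. ∎

We finally return to (1.2). Its paths are rougher than those of any finite embedding, so we now ask for some regularity of the potential and the observables.

**Theorem 5.3.** *Let $n,\ell\in\mathbb N$, $L\ge1$, $T\ge2$ and $\varepsilon\in(0,\frac12]$. There is a Prony kernel $\gamma'$ with $\eta>0$ and*
$$N\le C\log\frac1\varepsilon\,\log\frac{n\ell LT}\varepsilon$$
*modes that has the following property. Let $V\in C^2(\mathbb R^n)$ satisfy $|\nabla^2V|_{\rm op}\le L$ and $\int e^{-V}dx<\infty$. Let $X$ solve (1.2), and let $X^N$ solve the over-damped equation with kernel $\gamma'$, both with initial law $\mu$. Then*
$$\Big|\mathbb E\prod_{j=1}^\ell f_j(X_{t_j})-\mathbb E\prod_{j=1}^\ell f_j(X^N_{t_j})\Big|\le\varepsilon$$
*for all $t_1,\dots,t_\ell\in[0,T]$ and all $1$-Lipschitz $f_j$ with $|f_j|\le1$.*

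*Proof.* For $\eta\in(0,1]$, let $X^\eta$ be the over-damped solution with kernel $\gamma_{\alpha,\eta}$. We show that replacing $X$ by $X^\eta$ changes the expectation by at most $C(n\ell LT)^C\eta^c$. We may then choose $\eta=(\varepsilon/(Cn\ell LT))^C$ and apply Lemma 5.2 and Theorem 3.1 with accuracy $\varepsilon/2$.

**Step 1: a controlled equation.** The noise of (1.2) has the Mandelbrot–van Ness representation
$$F_t=c\int_{-\infty}^t\big\{(t-s)^{(1-\alpha)/2}-(-s)_+^{(1-\alpha)/2}\big\}\,dW_s.$$
The noise for $\gamma_{\alpha,\eta}$ is $F+\sqrt{2\eta}\,W'$, with $W'$ independent. Define $\omega_0$ by $\cos(\pi\alpha/2)\omega_0^\alpha=2L$, and put
$$\psi(\lambda)=\frac{4L\omega_0}{\omega_0+\lambda},\qquad P(\lambda)=\eta\lambda+\lambda^\alpha+\psi(\lambda).$$
On $\mathbb C_+$, all three terms have nonnegative real part. We have $\operatorname{Re}\psi\ge2L$ for $|\lambda|\le\omega_0$, and $\operatorname{Re}\lambda^\alpha\ge2L$ otherwise. Since also $|\psi|\le4L$,

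$$|P|\ge2L,\qquad|P|\ge\tfrac13\max(1,|\lambda|^\alpha,\eta|\lambda|). \tag{5.2}$$

Let $X'$ solve the equation for $\gamma_{\alpha,\eta}$, started at $X_0$, with the additional causal force whose transform is $-\psi\hat D$, where $D=X'-X$. Subtracting the equations for $X'$ and $X$ gives

$$\hat D=-P^{-1}\big(\nabla V(X+D)-\nabla V(X)\big)^{\wedge}+\hat D_0, \tag{5.3}$$
where
$$\hat D_0=P^{-1}\Big\{\sqrt{2\eta}\,\lambda\widehat{W'}-\eta\lambda^{1-\alpha}\big(\lambda\hat F-\widehat{\nabla V(X)}\big)\Big\}.$$

**Step 2: the size of $D$.** We use the norm $\|\cdot\|_a$ of the Appendix with $a=1/T$. Integration by parts and stationarity give $\mathbb E|\nabla V(X_t)|^2\le nL$. On the line $\lambda=a+i\omega$, (2.2) gives $\mathbb E|\lambda\hat F|^2\le nT|\lambda|^{\alpha-1}$, and we have $\mathbb E|\lambda\widehat{W'}|^2=nT/2$.

Put $\Omega=\eta^{-1/(1-\alpha)}$. By (5.2),
$$\sup_{\mathbb C_+}\frac{\eta|\lambda|^{1-\alpha}}{|P|}\le3\Omega^{-\min(\alpha,1-\alpha)},$$
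$$\int_{\mathbb R}\frac{\eta+\eta^2|\lambda|^{1-\alpha}}{|P|^2}\,d\omega\le C\eta\int_0^\Omega(1\vee\omega)^{-2\alpha}d\omega+C\Omega^{-\alpha}.$$
Both right-hand sides are at most $C\eta^c$. Plancherel's theorem yields $\|D_0\|_a^2\le CnLT\eta^c$.

Since $|P|\ge2L$, the right-hand side of (5.3) is a causal contraction in $D$ with constant $1/2$. Hence $D$ is adapted and
$$\|D\|_a^2\le4\|D_0\|_a^2\le CnLT\eta^c.$$

**Step 3: removing the control.** The additional force amounts to replacing $W$ on $[0,\infty)$ by $W+\int_0^\cdot w_s\,ds$, where $\hat w=-c\lambda^{(1-\alpha)/2}\psi\hat D$. This multiplier is bounded by $CL\omega_0^{(1-\alpha)/2}$. So $w$ is adapted and
$$\mathbb E\int_0^{2T}|w_s|^2ds\le CnL^{2+1/\alpha}T\eta^c.$$

An adapted shift of a Brownian motion has relative entropy at most $\frac12\mathbb E\int|w|^2ds$ with respect to Wiener measure [6, Appendix A]. Apply this to $(W,W')$, conditionally on $X_0$ and the past of $W$. By Pinsker's inequality, the laws of $X'$ and $X^\eta$ on $[0,2T]$ are within $\frac12(\mathbb E\int_0^{2T}|w|^2ds)^{1/2}$ in total variation.

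Both $X$ and $X^\eta$ are stationary. We may therefore shift all $t_j$ by $s\in[0,T]$ and average over $s$. The difference of the two expectations is then at most
$$\Big(\mathbb E\int_0^{2T}|w_s|^2ds\Big)^{1/2}+\sum_{j=1}^\ell\frac1T\int_0^T\mathbb E|D_{t_j+s}|\,ds\le C(n\ell LT)^C\eta^c.$$
This is the required estimate. ∎

## A Appendix

**Lemma A.1.** *In case (I) with $\nabla^2V$ bounded, (1.1) has a unique global solution for every continuous path $F$. With $G$ and $\zeta$ as in Step 1 of the proof of Theorem 3.1, the scheme (4.3), interpolated by the Hamiltonian flow, converges to it uniformly on $[0,T]$ almost surely.*

*Proof.* With $w=\sigma(X)^\top v$, the equation reads $X_t=X_0+\int_0^tv_s\,ds$ and

$$mv_t-\sigma(X_t)F_t=mv_0-\int_0^t\big\{\nabla V(X_s)+(D\sigma(X_s)v_s)F_s\big\}ds-\int_0^t\sigma(X_s)\gamma[w](s)\,ds. \tag{A.1}$$

We have $|\gamma[w](s)|\le C\sup_{r\le s}|w_r|$. In the unknowns $(X,mv-\sigma(X)F)$, the integrands are thus locally Lipschitz functionals of the past with linear growth. Picard iteration and Gronwall's inequality give a unique global solution.

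Write $\underline s$ and $\overline s$ for the grid points just below and above $s$. By summation by parts, the interpolated scheme $(X^h,v^h)$ satisfies (A.1) with two changes. The path $F_s$ is replaced by $F^h_s=F_{\underline s}+\sqrt{2h}\,W_{\underline s}$. The last integral is replaced by
$$\int_0^{\underline t}\sigma(X^h_{\overline s})\,(\gamma+hI)[w^h](s)\,ds,$$
where $w^h$ is the step function with values $w_j$.

Let $S_j=\sup_{t\le jh}(|X^h_t|+|v^h_t|)$. Then $S_j\le C+Ch\sum_{i\le j}S_i$, with a path-dependent constant $C$ that is independent of $h$. So $S_J$ is bounded for small $h$. It follows that $X^h$ and $mv^h-\sigma(X^h)F^h$ are uniformly Lipschitz up to an error $O(h)$.

Every sequence $h\to0$ therefore has a subsequence along which $(X^h,v^h)$ converges uniformly to a continuous limit $(X,v)$. Along it, $w^h\to\sigma(X)^\top v$ uniformly, so the limit solves (A.1). Uniqueness concludes the proof. ∎

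For $a>0$, put $\|Y\|_a^2=\mathbb E\int_0^\infty e^{-2at}|Y_t|^2dt$. By the Paley–Wiener theorem, a bounded holomorphic matrix function on $\{\operatorname{Re}\lambda>a\}$ acts as a causal operator. Its norm for $\|\cdot\|_a$ is at most its supremum.

**Lemma A.2.** *In case (O), let $X^0$ be the over-damped solution. For $m>0$, let $X^m$ be the inertial solution with the same $X_0$ and $F$, and with $v_0=p_0/\sqrt m$ for an independent standard Gaussian $p_0$. Then $X^m\to X^0$ in measure on $[0,T]\times\Omega$ as $m\downarrow0$, where $\Omega$ is the sample space.*

*Proof.* We condition on $X_0$. For $m\ge0$, put $\hat\gamma_m=m\lambda+\hat\gamma$. By (O), $|\hat\gamma_m^{-1}|_{\rm op}\le C|\lambda|^{1-\beta}$ for $\operatorname{Re}\lambda\ge1$, uniformly in $m$. Let $K_m$ be the causal operator with symbol $(\lambda\hat\gamma_m)^{-1}$. Choose $a\ge1$ so large that $\|K_m\|\sup|\nabla^2V|_{\rm op}\le\frac12$ for all $m$. The symbols converge locally uniformly and are $O(|\lambda|^{-\beta})$, so $\|K_m-K_0\|\to0$.

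The process $Y^m=X^m-X_0$ satisfies
$$m\dot Y^m+\gamma[Y^m]=\sqrt m\,p_0-\int_0^\cdot\nabla V(X^m_s)\,ds+F.$$
Applying $K_m$ and differentiating gives

$$Y^m=-K_m\nabla V(X_0+Y^m)+\Xi^m,\qquad\hat\Xi^m=(\lambda\hat\gamma_m)^{-1}(\sqrt m\,p_0+\lambda\hat F). \tag{A.2}$$

By (2.2), on $\operatorname{Re}\lambda=a$ the vector $\sqrt m\,p_0+\lambda\hat F$ has covariance $(\hat\gamma_m+\hat\gamma_m^*)/(2a)$. Hence
$$\mathbb E|\hat\Xi^m(\lambda)|^2=\frac{\operatorname{Re}\operatorname{tr}\hat\gamma_m^{-1}}{a|\lambda|^2}\le C|\lambda|^{-1-\beta}.$$
Dominated convergence gives $\|\Xi^m-\Xi^0\|_a\to0$.

The right-hand side of (A.2) is a causal contraction with constant $1/2$. Thus $Y^m$ is its unique fixed point, and
$$\|Y^m-Y^0\|_a\le2\|(K_m-K_0)\nabla V(X^0)\|_a+2\|\Xi^m-\Xi^0\|_a\longrightarrow0.$$
This implies convergence in measure. ∎

## References

1. E. Abi Jaber and O. El Euch, Multifactor approximation of rough volatility models, *SIAM J. Financial Math.* 10 (2019).
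2. A. Alfonsi and A. Kebaier, Approximation of stochastic Volterra equations with kernels of completely monotone type, *Math. Comp.* 93 (2024).
3. C. Bayer and S. Breneis, Markovian approximations of stochastic Volterra equations with the fractional kernel, *Quant. Finance* 23 (2023).
4. D. J. Bergman, The dielectric constant of a composite material: a problem in classical physics, *Phys. Rep.* 43 (1978).
5. G. Beylkin and L. Monzón, Approximation by exponential sums revisited, *Appl. Comput. Harmon. Anal.* 28 (2010).
6. O. Butkovsky, A. Kulik and M. Scheutzow, Generalized couplings and ergodic rates for SPDEs and other Markov models, *Ann. Appl. Probab.* 30 (2020).
7. N. Corneille, K. Kirchner and P. Pezzoli Frigerio, Convergence in Hölder norms for Markovian approximations of stochastic Volterra equations, arXiv:2609.17472.
8. R. P. Feynman and F. L. Vernon, The theory of a general quantum system interacting with a linear dissipative system, *Ann. Physics* 24 (1963).
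9. K. Golden and G. Papanicolaou, Bounds for effective parameters of heterogeneous media by analytic continuation, *Comm. Math. Phys.* 90 (1983).
10. N. Glatt-Holtz, D. Herzog, S. McKinley and H. Nguyen, The generalized Langevin equation with power-law memory in a nonlinear potential well, *Nonlinearity* 33 (2020).
11. I. Goychuk, Viscoelastic subdiffusion: generalized Langevin equation approach, *Adv. Chem. Phys.* 150 (2012).
12. Y. Hamaguchi, Exponential ergodicity and finite-dimensional approximation for Markovian lifts of stochastic Volterra equations, arXiv:2603.03268.
13. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
14. R. Kupferman, Fractional kinetics in Kac–Zwanzig heat bath models, *J. Stat. Phys.* 114 (2004).
15. Q. Lang and J. Lu, Error analysis of generalized Langevin equations with approximated memory kernels, arXiv:2512.10256.
16. L. Li, J.-G. Liu and J. Lu, Fractional stochastic differential equations satisfying fluctuation-dissipation theorem, *J. Stat. Phys.* 169 (2017).
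17. F. Mascherpa, A. Smirne, S. F. Huelga and M. B. Plenio, Open systems with error bounds: spin-boson model with spectral density variations, *Phys. Rev. Lett.* 118 (2017).
18. D. J. Newman, Rational approximation to $|x|$, *Michigan Math. J.* 11 (1964).
19. M. Ottobre and G. A. Pavliotis, Asymptotic analysis for the generalized Langevin equation, *Nonlinearity* 24 (2011).
20. J. C. Willems, Dissipative dynamical systems, Parts I and II, *Arch. Rational Mech. Anal.* 45 (1972).
21. R. Zwanzig, Nonlinear generalized Langevin equations, *J. Stat. Phys.* 9 (1973).
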